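\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithmic}
\usepackage[boxed]{algorithm}

\begin{document}
\pagestyle{plain}

\title{Simpler External-Memory Algorithms for Naturally Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Goodrich and Pszona bounded the I/O complexity of three problems on graphs
of degeneracy $d$:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item Computing a $(2+\epsilon)d$-degeneracy ordering.
\item Finding a cycle of a fixed length $c$.
\item Listing the maximal cliques.
\end{enumerate}
We give a short, self-contained proof of all three bounds. The first uses
a known averaging argument. For the second, one loop that extends and
prunes paths handles every length and every degree. For the third, we list
\emph{all} cliques, which needs no pivoting, recurrence or precomputed
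degeneracy ordering, and improves the dependence on $d$.
\end{abstract}

\section{Introduction}

Short cycles and maximal cliques are standard indicators of cohesion in a
network. Goodrich and Pszona~\cite{gp} showed how to find them in sparse
networks that are too large for main memory. They compute an approximate
degeneracy ordering, and then adapt two internal-memory algorithms,
subroutine by subroutine, to work with it. In this paper we reach their
bounds with a few sorts and joins per step and two elementary counting
arguments.

\subsection{Naturally Sparse Graphs}

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m\ge1$ edges, let
$N=n+m$, and let $\Gamma(v)$ be the set of neighbors of $v$. A
\emph{$t$-degeneracy ordering} is an ordering of $V$ in which no vertex
has more than $t$ later neighbors. The \emph{degeneracy} $d$ is the least
$t$ for which there is one, and graphs with $d=O(1)$ are called
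\emph{naturally sparse}~\cite{gp}. Our proofs hold for every $d$. Counting
each edge at its earlier end shows that a subgraph on $n'$ vertices has at
most $dn'$ edges. Throughout, $\epsilon>0$ is a constant and
$\delta=(2+\epsilon)d$.

\subsection{External-Memory Algorithms}

We use the standard model~\cite{vitter}. Main memory holds $M\ge 2DB$
items, one I/O moves a block of $B$ items on each of $D$ disks, and only
I/O's are counted. Up to constant factors, scanning and sorting $x$ items
cost
\[
scan(x)=\frac{x}{DB},\qquad
sort(x)=\frac{x}{DB}\max\Big\{1,\log_{M/B}\frac{x}{B}\Big\}.
\]
Thus, for $a\ge1$,
\begin{equation}\label{eq:sort}
a\cdot sort(x)\le sort(ax)\le a(1+\log_2a)\cdot sort(x).
\end{equation}
As usual, memory has room for $O(1)$ buffers of $\Theta(DB)$ items and
$O(1)$ further items. A graph that fits in a buffer is processed there, so
rounding may be ignored.

The \emph{join} of two tables consists of the pairs of rows, one from each
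table, that agree on a given key. The following standard fact is proved in
the Appendix.

\begin{lemma}\label{lem:join}
Two tables with rows of constant size can be joined, and their unmatched
rows identified, in $O(sort(x))$ I/O's, where $x$ is the total number of
input and output rows.
\end{lemma}

In particular, $O(sort(N))$ I/O's suffice to attach a label, such as the
degree, to every occurrence of every vertex in the input. Labels are then
copied along with their vertices.

\subsection{Previous Related Work}

Removing vertices of low degree in batches was used by Barenboim and
Elkin~\cite{be} before~\cite{gp}. The variant with a threshold proportional
to the average degree appears in Bahmani {\it et al.}~\cite{bkv} for dense
subgraphs, and in Besta {\it et al.}~\cite{adg} for degeneracy orderings.

The cycle bounds of~\cite{gp} are external-memory versions of those of Alon
{\it et al.}~\cite{ayz}, which rest on the representatives of
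Monien~\cite{monien}. From~\cite{ayz} we take the ideas of matching two
halves of a cycle and of counting a walk from its cheaper end. Alternately
extending and pruning a family of paths is a standard use of
representatives (e.g., see~\cite{flps}). The size bound in our
Lemma~\ref{lem:prune} is a weak form of the skew Bollob\'as
inequality~\cite{frankl}, proved by Monien's branching argument. Searching
from a vertex of largest degree goes back to Chiba and Nishizeki~\cite{cn}.
Closest to our analysis is that of Dahlgaard {\it et al.}~\cite{dks}, who
introduced \emph{capped walks} to bound such a search for even cycles in
undirected graphs. We count these walks in terms of degeneracy.

For maximal cliques, \cite{gp} follows the $O(d3^{d/3}n)$-time version of
the Bron--Kerbosch algorithm due to Eppstein {\it et al.}~\cite{els}, as
does the later parallel algorithm of Besta {\it et al.}~\cite{gms}. It is
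well known that there are at most $2^dn$ nonempty cliques in all (see
Wood~\cite{wood}). Listing them is considered in~\cite[Sect.~5]{els},
following Chrobak and Eppstein~\cite{ce}, and rejected as exponentially
slower. Generating cliques in order of size~\cite{kose} and searching the
smallest neighborhood~\cite{cn} are also known ideas.

\subsection{Our Results}

We prove all four theorems of~\cite{gp}, under the same numbers, by
deterministic algorithms that are not told $d$. The only outside result we
use is the sorting bound.

First, a $\delta$-degeneracy ordering can be found in $O(sort(dn))$ I/O's.
Here the known proof is already a few lines long, and we claim no new idea.
We include it, implemented with one sort per round. Our simplifications
concern the other results, whose proofs make up most of~\cite{gp}.

Second, we obtain the cycle bounds, for general and for degenerate graphs,
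from a single algorithm. It has no separate stage for vertices of high
degree, no representative trees, and no encoding of paths by their
orientations. The degree threshold and the orientations occur only in the
analysis. As in~\cite{gp}, the length $c$ is fixed.\footnote{In place of our
$sort(x)$, the cycle bounds of~\cite{gp} have $k\cdot sort(x)$ plus
$(2k-1)!\cdot scan(x)$ or $(4k)!\cdot scan(x)$, where $k=\Theta(c)$. For
fixed $c$ these are $\Theta(sort(x))$. The proof in~\cite{gp} also absorbs
functions of $k$ into the $O$, such as the factor $2^{2k-2}$ in its path
generation. We make no claim about how our constants grow with $c$.}

Third, we list the maximal cliques in $O(d^32^d\,sort(N))$ I/O's, which
implies the $O(3^{\delta/3}sort(\delta n))$ bound of~\cite{gp}. The point is
that
\[
3^{\delta/3}\ge 9^{d/3},\qquad\text{whereas}\qquad 2^d=8^{d/3}.
\]
In that bound, approximating the ordering loses more than pivoting gains,
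so we can drop both.

\section{Approximating a $d$-Degeneracy Ordering}

Algorithm~\ref{alg:order} is the average-degree rule of~\cite{bkv,adg}.
Here $n'$ and $m'$ count the vertices and edges that currently remain.

\begin{algorithm}
\caption{Approximate degeneracy ordering}\label{alg:order}
\begin{algorithmic}[1]
\STATE $L\leftarrow$ the empty list
\WHILE{$n'>0$}
  \STATE $S\leftarrow$ the vertices of current degree at most $(2+\epsilon)m'/n'$
  \STATE append $S$ to $L$ and delete $S$ from the graph
\ENDWHILE
\RETURN $L$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:order}
Algorithm~\ref{alg:order} finds a $(2+\epsilon)d$-degeneracy ordering of $G$
in $O(sort(dn))$ I/O's, without being given $d$.
\end{theorem}
\begin{proof}
The later neighbors of a vertex of $S$ are all in the current graph, so
there are at most $(2+\epsilon)m'/n'\le(2+\epsilon)d$ of them. The current
degrees sum to $2m'$, so at most $2n'/(2+\epsilon)$ vertices survive a
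round.

Keep the vertices sorted, and keep each edge as two pairs, $(u,v)$ and
$(v,u)$, in a sorted list. Scanning yields $S$ in sorted order. To delete
$S$, drop the pairs that begin in $S$, reverse the other pairs, sort them,
and again drop those that begin in $S$. A round thus costs $O(sort(dn'))$,
and we finish in memory once the graph fits in a buffer. By
(\ref{eq:sort}), the total is
$O\big(sort(dn)\sum_{i\ge0}(2/(2+\epsilon))^i\big)=O(sort(dn))$. \qed
\end{proof}

\section{Short Paths and Cycles}

In this section $G$ may be directed, and an undirected edge is treated as
two opposite arcs. We write $G^R$ for $G$ with its arcs reversed. Degrees
and degeneracy refer to the underlying simple undirected graph, so the
degrees sum to at most $2m$. Isolated vertices are ignored, so $n\le2m$. Fix
a length $c\ge3$ (or $c\ge2$, if $G$ is directed), and put
\[
r=\lfloor c/2\rfloor,\qquad s=\lceil c/2\rceil.
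\]
Paths and cycles have no repeated vertices, while walks may. A path runs
from its \emph{origin} to its \emph{end}, and its other vertices form its
\emph{interior}.

To \emph{prune} a list of paths of length at most $c$, go through it once,
and keep a path $P$ exactly when some set of at most $c$ vertices avoids
the interior of $P$ but meets the interior of every path kept before.

\begin{lemma}\label{lem:prune}
If a set $Q$ of at most $c$ vertices avoids the interior of some path in
the list, then it avoids the interior of a kept path. Pruning keeps at most
$(c+1)^c$ paths and takes one scan.
\end{lemma}
\begin{proof}
Let $Q$ avoid the interior of $P$. Either it also avoids the interior of a
path kept earlier, or it causes $P$ to be kept.

The kept paths give a sequence of pairs $(A_j,Q_j)$, each an interior and
the set that caused it to be kept, such that
\[
|A_j|\le c,\qquad A_j\cap Q_j=\emptyset,\qquad
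A_i\cap Q_j\ne\emptyset\ \text{ for } i<j.
\]
We show by induction on $q$ that such a sequence with all $|Q_j|\le q$ has
length at most $(c+1)^q$. For $q=0$ there is no second pair. For $q>0$,
each $Q_j$ with $j>1$ contains some $x\in A_1$. Fix $x$ and take the pairs
with $x\in Q_j$. None of their sets $A_j$ contains $x$, so deleting $x$ from
their sets $Q_j$ leaves a valid sequence for $q-1$. Hence the length is at
most $1+c(c+1)^{q-1}\le(c+1)^q$.

The kept paths therefore fit in memory. The test for $P$ needs no I/O,
since it suffices to try sets of vertices of these paths. \qed
\end{proof}

Algorithm~\ref{alg:cycle} takes an ordering $L$ of $V$, which it consults
only for odd $c$. It grows paths from all origins at once, never entering a
vertex of larger degree than the origin. We call the walks formed in line~5
\emph{candidates}.

\begin{algorithm}
\caption{A cycle of length $c$}\label{alg:cycle}
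\begin{algorithmic}[1]
\FOR{$H\in\{G,G^R\}$}
  \STATE $F_0(H)\leftarrow$ all one-vertex paths, sorted
  \FOR{$i\leftarrow1,\ldots,s$}
    \STATE $A\leftarrow$ the arcs of $H$; if $i>r$, only those leading to a later vertex in $L$
    \STATE extend each path of $F_{i-1}(H)$ by each arc of $A$ that leaves its end
    \STATE discard the walks whose new vertex is a repeat or has larger degree than the origin
    \STATE $F_i(H)\leftarrow$ the rest, sorted by (origin, end), with each such group pruned
  \ENDFOR
\ENDFOR
\STATE search $F_s(G)\times F_r(G^R)$ and $F_r(G)\times F_s(G^R)$ for two paths with the same origin, the same end and disjoint interiors
\RETURN the cycle they form, or ``none'' if there is no such pair
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
For any ordering $L$, Algorithm~\ref{alg:cycle} returns a cycle of length
$c$ if $G$ has one, and ``none'' otherwise.
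\end{lemma}
\begin{proof}
A pair found in line~10 forms a cycle of length $r+s=c$. Conversely, let
$Z$ be a $c$-cycle and let $v$ be a vertex of largest degree on it. If $c$
is even, let $w$ be the vertex of $Z$ opposite $v$. If $c$ is odd, take the
edge opposite $v$, and let $w$ be its endpoint that is later in $L$. Then
$Z$ consists of two paths from $v$ to $w$, one in $G$ and one in $G^R$, of
lengths $r$ and $s$ in some order. If $s>r$, the last step of the longer
one leads to a later vertex in $L$.

Let $x_0\ldots x_\ell$ be one of these halves, a path in $H$. For
$i=1,\ldots,\ell$ in turn, we change $x_1,\ldots,x_{i-1}$ so that
$x_0\ldots x_i\in F_i(H)$, while $Z$ remains a $c$-cycle on which $v$ has
largest degree. At step $i$ we have $x_0\ldots x_{i-1}\in F_{i-1}(H)$, and
$x_{i-1}$ and $x_i$ are still unchanged. So $x_0\ldots x_i$ is a candidate
and survives line~6. Apply Lemma~\ref{lem:prune} with
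$Q=V(Z)\setminus\{x_1,\ldots,x_{i-1}\}$. It gives a path in $F_i(H)$ from
$v$ to $x_i$ whose interior avoids $Q$. Its vertices have degree at most
$\deg v$, so we may substitute it for $x_0\ldots x_i$.

This process does not touch the other half, which we then treat in the same
way. The two resulting halves form a pair as sought in line~10. \qed
\end{proof}

\begin{lemma}\label{lem:cost}
Let $\Delta>0$, and suppose that each execution of line~5 forms at most $W$
candidates whose origin has degree at most $\Delta$. Then
Algorithm~\ref{alg:cycle} takes $O(b\cdot sort(m))$ I/O's, where
$b=1+m/\Delta+W/m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:prune}, a table $F_{i-1}(H)$ has $O(1)$ paths for each
origin and end. So one origin accounts for $O(m)$ paths and
$O(\sum_x\deg x)=O(m)$ candidates. At most $2m/\Delta$ origins have degree
above $\Delta$. Hence an iteration involves $O(bm)$ paths and candidates in
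all.

Label each vertex with its degree, its position in $L$, and its out-degree
in each of the at most four lists $A$. A scan of $F_{i-1}(H)$ then counts
the candidates of each origin in advance. Cut the table greedily, between
origins, into $O(b)$ batches with $O(m)$ paths and candidates each. On one
batch, lines~5--7 are a join, a sort and a scan, which cost $O(sort(m))$.
Line~10 is a simultaneous scan of sorted tables whose groups have constant
size. \qed
\end{proof}

It remains to count candidates. Adapting the term of~\cite{dks}, call a walk
$x_0\ldots x_\ell$ in the underlying graph \emph{$\Delta$-capped} if
$\deg x_i\le\deg x_0\le\Delta$ for all $i<\ell$. Every candidate whose
origin has degree at most $\Delta$ is $\Delta$-capped. For general graphs
the obvious count is enough.

\begin{theorem}\label{thm:general}
For fixed $c\in\{2k-1,2k\}$, we can find a cycle of length exactly $c$ in a
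directed or undirected graph, or report that there is none, in
$O(sort(m^{2-1/k}))$ I/O's.
\end{theorem}
\begin{proof}
Use any $L$, and let $\Delta=m^{1/k}$. There are at most $W=2m\Delta^{k-1}$
walks of each length $1,\ldots,s=k$ that are $\Delta$-capped. So
$b=O(m^{1-1/k})$ in Lemma~\ref{lem:cost}, and (\ref{eq:sort}) gives the
bound. \qed
\end{proof}

In a degenerate graph, about half of the factors $\Delta$ can be replaced
by $d$.

\begin{lemma}\label{lem:walks}
Let $k=\lceil r/2\rceil$ and $1\le\ell\le r$. The number of $\Delta$-capped
walks of length $\ell$ is at most $2^{\ell+1}m\Delta^{k-1}d^{r-k}$.
\end{lemma}
\begin{proof}
There are none unless $\Delta\ge1$. Fix an exact $d$-degeneracy ordering,
and call a step \emph{up} if it leads to a later vertex and \emph{down}
otherwise. From a vertex of degree at most $\Delta$ there are at most
$\Delta$ down steps and at most $a=\min\{d,\Delta\}$ up steps. Fix one of
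the $2^\ell$ patterns of ups and downs.

Suppose the pattern has at most $k$ downs. Mark one step, a down step if
there is one, and choose the walk starting from $x_0$. The marked step has
at most $\deg x_0$ choices, so $x_0$ and the marked step together
contribute a factor of at most $\sum_{x_0}\deg x_0\le2m$.

Suppose it has more than $k$ downs. Since $\ell\le2k$, the reversed walk has
at most $k-1$ downs. Choose the reversed walk instead, with at most $2m$
choices for its first two vertices.

In both cases, the other $\ell-1\le r-1$ steps leave vertices of degree at
most $\Delta$, and at most $k-1$ of them go down. As $1\le a\le\Delta$, they
contribute a factor of at most
$\Delta^{k-1}a^{r-k}\le\Delta^{k-1}d^{r-k}$. \qed
\end{proof}

\begin{theorem}\label{thm:degenerate}
Given a $\delta$-degeneracy ordering $L$ of a directed or undirected graph
$G$, we can find a cycle of fixed length $c$, or report that there is none,
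in
\begin{itemize}
\item[(i)] $O\big(\delta^{1-1/k}\,sort(m^{2-1/k})\big)$ I/O's if $c=4k-2$;
\item[(ii)] $O\big(\delta\cdot sort(m^{2-1/k})\big)$ I/O's if $c=4k-1$ or $c=4k$;
\item[(iii)] $O\big(\delta^{1+1/k}\,sort(m^{2-1/k})\big)$ I/O's if $c=4k+1$.
\end{itemize}
\end{theorem}
\begin{proof}
In every case $k=\lceil r/2\rceil$, so Lemma~\ref{lem:walks} covers the
iterations $i\le r$. If there is an iteration $r+1$, it extends each kept
path in at most $\delta$ ways. Lemma~\ref{lem:cost} thus applies with
$W=O(m\Delta^{k-1}\delta^{s-k})$. Taking $\Delta=(m/\delta^{s-k})^{1/k}$
makes $W/m=O(m/\Delta)$, so $b=O(\delta^{s/k-1}m^{1-1/k})$. By
(\ref{eq:sort}), the cost is $O(\delta^{s/k-1}sort(m^{2-1/k}))$. The three
cases are $s=2k-1$, $s=2k$ and $s=2k+1$. \qed
\end{proof}

\section{All Maximal Cliques}

Let $G$ be undirected. Compare vertices by degree, breaking ties by name,
and write $\min K$ and $\max K$ for the first and last vertex of a nonempty
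clique $K$ in this order. Algorithm~\ref{alg:clique} finds the common
neighbors of each clique by trying all neighbors of its first vertex.

\begin{algorithm}
\caption{Maximal cliques}\label{alg:clique}
\begin{algorithmic}[1]
\STATE $T\leftarrow\{\{v\}\colon v\in V\}$
\WHILE{$T\ne\emptyset$}
  \STATE $X\leftarrow\{(K,u)\colon K\in T,\ u\in\Gamma(\min K)\}$
  \STATE delete from $X$ each pair $(K,u)$ with $K\not\subseteq\Gamma(u)$
  \STATE output each $K\in T$ that occurs in no pair of $X$
  \STATE $T\leftarrow\{K\cup\{u\}\colon(K,u)\in X,\ u>\max K\}$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cliques}
$G$ has at most $2^dn$ nonempty cliques $K$, each of at most $d+1$ vertices,
and $\sum_K\deg(\min K)\le2^{d+1}m$.
\end{lemma}
\begin{proof}
Charge $K$ to its earliest vertex $v$ in an exact $d$-degeneracy ordering.
The rest of $K$ is a subset of the at most $d$ later neighbors of $v$. So
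$|K|\le d+1$, and $v$ is charged at most $2^d$ times. Since
$\deg(\min K)\le\deg v$, the sum is at most $2^d\sum_v\deg v=2^{d+1}m$. \qed
\end{proof}

\begin{theorem}\label{thm:cliques}
Algorithm~\ref{alg:clique} lists each maximal clique of $G$ exactly once,
using $O(d^32^d\,sort(N))$ I/O's. In particular, it uses
$O(3^{\delta/3}sort(\delta n))$ I/O's.
\end{theorem}
\begin{proof}
After line~4, the table $X$ pairs each $K\in T$ with exactly its common
neighbors. A clique is maximal when it has no common neighbor, and each
clique of size $i+1$ arises in one way from a clique of size $i$ by adding
a new last vertex. By induction, iteration $i$ starts with every clique of
size $i$ listed once in $T$, and outputs the maximal ones.

By Lemma~\ref{lem:cliques}, there are at most $d+1$ iterations, and $T$ and
$X$ have at most $t=2^{d+1}N$ rows and $d+2$ columns. Label vertices with
their degrees, list each clique in increasing order, and store each column
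separately, with row numbers. Line~3 joins the first column with the edge
list. Line~4 looks up the pairs (entry, $u$) in the edge list, with one join
per column. Copying or selecting rows takes $O(1)$ joins on row numbers per
column, and one sort by row number assembles the output. An iteration is
therefore $O(d)$ joins of size $O(t)$ and a sort of size $O(dt)$. By
(\ref{eq:sort}), it costs $O(sort(dt))=O(d^22^d\,sort(N))$, which proves the
first bound.

Finally, $N\le(d+1)n\le\delta n$ and
$d^32^d=d^38^{d/3}=O(9^{d/3})=O(3^{\delta/3})$, with constants independent
of $d$ and $\epsilon$. \qed
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:join}}

Sort both tables by key and scan them together. This exposes the unmatched
rows. Suppose a key occurs in $p\ge1$ rows of the first table and $q\ge1$
rows of the second. If the $q$ rows fit in a buffer, hold them there while
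the $p$ rows stream past. Otherwise $q=\Omega(DB)$, and we reread them for
each of the $p$ rows. This takes $O(pq/(DB))$ I/O's, which we charge to the
$pq$ output rows. The total after sorting is $O(scan(x))$. \qed

\end{document}
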